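# Chaotic Attractors of Maximal Dimension in Ring Lattices of Nonchaotic Rulkov Neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how large a spiking attractor can be in a ring of $\zeta$ electrically coupled nonchaotic Rulkov neurons. Simulations of a 30-neuron ring have given attractors that occupy up to about 45 of the 60 dimensions of state space, as estimated by the Kaplan–Yorke formula. Here, we prove that the maximum is 59, and in general $2\zeta-1$. The upper bound holds at all parameter values for attractors on which spikes recur with bounded gaps. For every $\zeta\ge3$ and the standard value $\mu=0.001$, the bound is attained on an open set of parameters. There, almost every initial state in an open set has the same chaotic attractor, whose Hausdorff, box-counting, and Lyapunov dimensions all equal $2\zeta-1$. This parameter set includes rings in which every neuron, when isolated, has a stable rest state or a stable spiking cycle. The proofs use no simulations.

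## 1. Introduction

Map-based neuron models reproduce silence, spiking, and bursting with a few arithmetic operations per time step, which makes them convenient for the study of networks [1,2]. One of them is Rulkov's piecewise map, in which each spike ends with a reset of the voltage [1]. It is conventionally called the nonchaotic Rulkov map, although it behaves chaotically near the transition between silence and spiking [3].

Le [4] studied a ring of 30 such neurons numerically. That work found chaotic attractors with Lyapunov dimensions of up to about 45 and reported agreement with box-counting estimates, as the Kaplan–Yorke conjecture [5] suggests. Le and Watkins [6] extended the simulations to lattices in higher spatial dimensions. Analytical work has treated the other, smooth Rulkov map, for which snap-back repellers give chaotic invariant sets in one neuron [7] and in a cross-coupled pair [8]. Those results do not show that the sets attract. We know of no earlier proof of the dimension of a chaotic attractor in a Rulkov lattice.

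In this paper, we show that the largest dimension of a spiking attractor of the ring is exactly $2\zeta-1$, and that the Kaplan–Yorke formula is correct for the attractors we construct. In the construction, one neuron spikes chaotically, while the others stay below threshold and act as weakly damped resonators.

Several of the ideas have precedents. Badii et al. [9] observed that linear filtering can raise the dimension of a chaotic signal. Attractors that fill a positive volume are known for fat baker's maps and solenoidal skew products [10–12], and Volk [13] constructed persistent attractors with interior in every dimension. Hare and Sidorov [14] proved that weakly contracting self-affine sets have interior. Our covering argument follows the blender idea of Bonatti and Díaz [15], and our interval-growth argument is classical [16]. The Rulkov ring is discontinuous, has a singular Jacobian, and leaves no freedom to choose the driving signal, so we prove the statements we need directly.

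This paper is organized as follows. Section 2 describes the model and reduces a family of rings to an expanding map that drives resonators. Section 3 states and proves the results on dimension. Section 4 discusses their scope. The appendices contain the technical proofs.

## 2. The Model and its Dynamics

Neuron $i\in\mathbb Z/\zeta\mathbb Z$ has a voltage $x_i$ and a slow variable $y_i$. The ring map $\mathbf F:\mathbb R^{2\zeta}\to\mathbb R^{2\zeta}$ of Ref. [4] is

$$
x_i'=f(x_i,y_i+C_i;\alpha_i),\qquad y_i'=y_i+\mu(\sigma_i-x_i+C_i),\qquad C_i=\frac g2(x_{i-1}+x_{i+1}-2x_i), \tag{1}
$$

where

$$
f(x,y;\alpha)=\begin{cases}\alpha/(1-x)+y,&x\le0,\\ \alpha+y,&0<x<\alpha+y,\\ -1,&\text{otherwise.}\end{cases}
$$

A neuron *resets* when the third piece applies to it. We take $\zeta\ge3$ and $\mu=0.001$ throughout.

### 2.1. The spiking neuron

Consider an isolated neuron with $\alpha=169/49$ and $\sigma=-587/700$. In the coordinates $x=(13v-6)/7$ and $y=(13e-19)/7$, its map is

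$$
v'=\begin{cases}v/(1-v)+e,&v\le b,\\ 6/7+e,&b<v<6/7+e,\\ v_0,&\text{otherwise,}\end{cases}\qquad e'=e+\mu(s-v), \tag{2}
$$

with $b=6/13$, $v_0=-1/13$, and $s=0.01$. Start from $(v_0,e_0)$. Let $N$ be the first time at which a reset returns $v$ to $v_0$, and put $P(e_0)=e_N$. We call $e_0$ a *cut* if $v_k=b$ or $v_k=6/7+e_k$ for some $k<N$.

**Proposition 1.** *Let $e_0\in I=[-0.00495,-0.0016]$.*

1. *The voltage $v$ increases by at least $\mu/2$ per step until it exceeds $b$. Moreover, $N\le1100$ and $P(e_0)\in[-0.00489,-0.00163]$.*
2. *There are finitely many cuts. Between them, $N$ is constant and $P$ is analytic, with $P'<-2.17$.*
3. *At a cut, exactly one switching equality holds, and it has nonzero derivative with respect to $e_0$. Whichever side is chosen, all other switching inequalities up to the reset are strict.*

The proof is in Appendix A. We shrink $I$ slightly, if necessary, so that its endpoints are not cuts.

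### 2.2. The resonating neurons

A neuron at rest at $x<0$ has the Jacobian $\begin{pmatrix}m&1\\-\mu&1\end{pmatrix}$, where $m=\alpha/(1-x)^2$. The rest state is asymptotically stable when $0<m<1-\mu$.

Fix distinct numbers $\rho_1,\dots,\rho_{\zeta-1}\in(0,1]$, the largest being $\rho_{\lfloor\zeta/2\rfloor}$. For small $\varepsilon>0$, put

$$
m_i=1-\mu-2\varepsilon\rho_i,\qquad \chi_i(\nu)=(\nu-m_i)(\nu-1)+\mu .
$$

Define $\theta\in(0,\pi/2)$ by $2\cos\theta=2-\mu$, and let $\tau=\tan(\theta/2)$. Differentiating $\chi_i(\nu)=0$ with respect to $m_i$ shows that the roots $\nu_i,\bar\nu_i$ satisfy

$$
|\nu_i|^2=1-2\varepsilon\rho_i,\qquad \nu_i=\exp\!\big(\mathrm i\theta-\varepsilon\rho_i(1-\mathrm i\tau)+O(\varepsilon^2)\big). \tag{3}
$$

Let $G_0$ be the map of $(v,e,z)\in\mathbb R^2\times\mathbb C^{\zeta-1}$ given by Equation (2) together with

$$
z_i'=\nu_iz_i+v,\qquad i=1,\dots,\zeta-1. \tag{4}
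$$

We say that a map $G$ is *close to $G_0$* if it has the same three-piece form, its formulas and switching functions are $C^2$-close to those of $G_0$ on the bounded region under consideration, and its third piece still sets $v=v_0$.

Put $\bar x_0=-6/7$ and choose any reference voltages $\bar x_1,\dots,\bar x_{\zeta-1}\le-1/2$. Let $\bar C_i$ be the value of $C_i$ at these voltages, and set

$$
\alpha_0=\tfrac{169}{49},\quad \sigma_0=-\tfrac{587}{700}-\bar C_0,\qquad \alpha_i=m_i(1-\bar x_i)^2,\quad \sigma_i=\bar x_i-\bar C_i\quad(i\ge1). \tag{5}
$$

**Proposition 2.** *Fix a small $\varepsilon>0$. For the parameters (5) and small $g>0$, there are affine coordinates in which $\mathbf F$ is $O(g)$-close to $G_0$ on each bounded region. The estimate is uniform in the reference voltages.*

*Proof.* For neuron 0, use the coordinates of Section 2.1 with $y_0+\bar C_0$ in place of $y$. Let $d_i=\min(i,\zeta-i)$ be the distance from neuron $i$ to neuron 0, and write

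$$
x_i=\bar x_i+(g/2)^{d_i}\hat x_i,\qquad y_i=\bar x_i-m_i(1-\bar x_i)-\bar C_i+(g/2)^{d_i}\hat y_i\qquad(i\ge1).
$$

Also put $\hat x_0=x_0-\bar x_0=13v/7$. On a bounded region, $x_i<0$ for all $i\ge1$ when $g$ is small. Substitution into Equation (1) gives Equation (2) up to $O(g)$, and

$$
\hat x_i'=m_i\hat x_i+\hat y_i+U_i+O(g),\qquad \hat y_i'=\hat y_i-\mu\hat x_i+\mu U_i+O(g).
$$

Here $U_i$ is the sum of $\hat x_j$ over the neighbors $j$ with $d_j=d_i-1$. The errors are $O(g)$ in $C^2$. They depend on $\bar x_i$ only through $1/(1-\bar x_i)\in(0,1)$.

The limiting linear system is block triangular, with the $2\zeta-2$ distinct nonreal eigenvalues $\nu_i,\bar\nu_i$. We check that the input $\hat x_0$ drives each of them. The transfer function from $U_j$ to $\hat x_j$ is $H_j(\nu)=(\nu-1+\mu)/\chi_j(\nu)$, and for $j\ne i$,

$$
H_j(\nu_i)=\frac{\nu_i-1+\mu}{(m_i-m_j)(\nu_i-1)}\ne0 .
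$$

The transfer function from $\hat x_0$ to $U_i$ is the product of the $H_j$ over the neurons strictly between 0 and $i$ on a shortest path, so it is nonzero at $\nu_i$. The one exception is $i=\zeta/2$, where two paths contribute. They have equal lengths, and all the differences $m_i-m_j$ have the same sign, so the two products cannot cancel.

Thus $\nu_i$ is a pole of the response of $\hat x_i$ to $\hat x_0$, and the input vector has a nonzero component in that eigendirection. Diagonalizing and normalizing these components gives Equation (4). ∎

## 3. Fractal Geometry of Attractors

Let $\omega(\mathbf X)$ be the set of accumulation points of the orbit of $\mathbf X$. Let $\lambda_1\ge\dots\ge\lambda_{2\zeta}$ be the logarithms of the singular values of $D\mathbf F^k(\mathbf X)$, divided by $k$, with $\ln0=-\infty$. These are the Lyapunov exponents at time $k$. If $\kappa$ is the largest index with $\lambda_1+\dots+\lambda_\kappa\ge0$, the Lyapunov dimension is

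$$
d_l=\kappa+\frac{\lambda_1+\dots+\lambda_\kappa}{|\lambda_{\kappa+1}|}, \tag{6}
$$

where $1/\infty=0$. We write $\dim_H$ and $\dim_B$ for the Hausdorff and box-counting dimensions.

**Theorem 1.** *The following hold for all parameter values.*

1. *If $r\ge1$ neurons reset at the same step of an orbit, then $d_l\le2\zeta-r$ at all later times.*
2. *If an orbit is bounded and its resets occur with bounded gaps, then $\omega(\mathbf X)$ has upper box-counting dimension at most $2\zeta-1$.*

*Proof.* Each reset makes one row of the Jacobian zero. After $r$ simultaneous resets, $D\mathbf F^k$ has rank at most $2\zeta-r$, so the last $r$ exponents are $-\infty$. Equation (6) gives the first claim.

For the second, let $T$ bound the gaps. The tail of the orbit lies in the images under $\mathbf F^0,\dots,\mathbf F^T$ of a bounded part of the hyperplanes $x_i=-1$. Each of these iterates has finitely many pieces and is Lipschitz on bounded parts of each piece. Lipschitz maps, finite unions, and closures do not raise the upper box-counting dimension. ∎

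Our main result is that this bound is attained.

**Theorem 2.** *For every $\zeta\ge3$ and $\mu=0.001$, there is a nonempty open set of parameters $(\alpha_0,\dots,\alpha_{\zeta-1},\sigma_0,\dots,\sigma_{\zeta-1},g)$, with $0<g<1$, with the following property. For each of these parameters, there are a nonempty open set $\mathcal U\subset\mathbb R^{2\zeta}$ and a compact set $\mathcal A$ such that, for Lebesgue-almost every $\mathbf X\in\mathcal U$:*

1. *$\omega(\mathbf X)=\mathcal A$, and neuron 0 resets at least once every 1100 steps;*
2. *the orbit is chaotic, with $\liminf_{k\to\infty}\lambda_1\ge(\ln2)/1100$;*
3. *for all large $k$,*
$$\dim_H\mathcal A=\dim_B\mathcal A=d_l=2\zeta-1 .$$

*The parameter set contains rings of each of the following kinds:*

- *(a) $\alpha_i=169/49$ and $\sigma_i\in(-0.86,-0.83)$ for every $i$;*
- *(b) $\alpha_i=4.5$ and $\sigma_i\in(-1.13,-1.12)$ for every $i\ge1$;*
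- *(c) every neuron, when isolated, has an asymptotically stable rest state or an asymptotically stable spiking cycle of period three.*

Thus $\mathcal A$ is an attractor in Milnor's sense [17]. For $\zeta=30$, it occupies 59 of the 60 dimensions. The proof rests on the next proposition, which is proved in Appendices B and C.

**Proposition 3.** *There are arbitrarily small $\varepsilon>0$ for which one can choose a set*
$$\Omega=\{v=v_0,\ e\in I,\ \max_i|z_i|\le\varrho\}$$
*such that every map $G$ sufficiently close to $G_0$ has the following properties.*

1. *Every point of $\Omega$ returns to $\Omega$ within 1100 steps, and $v\ge v_0+\mu/4$ between returns.*
2. *Away from finitely many hypersurfaces, also called cuts, the return map $R$ is smooth and $|\det DR|>2$. Along orbits that avoid the cuts, $\|DR^r\partial_e\|\ge2^r$.*
3. *There are finitely many compact sets $\mathcal D\subset\Omega$, each the closure of its nonempty interior in $\Omega$, such that almost every $R$-orbit avoids the cuts and is dense in at least one of them.*

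*Proof of Theorem 2.* Choose $\varepsilon$ from Proposition 3, and then choose $g$ small in Proposition 2. In the resulting fixed coordinates, $\mathbf F$ remains close to $G_0$ under small changes of all the parameters. Proposition 3 therefore applies on an open parameter set.

*The attractor.* Call a point of $\Omega$ good if its orbit has the third property of Proposition 3. All iterates of $\mathbf F$ are continuous at the points of a good orbit. Hence, if $\mathbf X$ and $\mathbf Y$ are good and the orbit of $\mathbf Y$ meets $\omega(\mathbf X)$, then $\omega(\mathbf Y)\subset\omega(\mathbf X)$.

Fix a good point $\mathbf X_*$ whose orbit is dense in $\mathcal D$, and put $\mathcal A=\omega(\mathbf X_*)$. Let $\mathbf Y\in\mathcal D$ be good. Then $\omega(\mathbf Y)\subset\mathcal A$. The orbit of $\mathbf Y$ is dense in some $\mathcal D'$, so $\mathcal D'\subset\mathcal A$. An orbit comes close to $\Omega$ only at its returns, so the orbit of $\mathbf X_*$ enters $\mathcal D'\subset\omega(\mathbf Y)$. This gives the reverse inclusion, and $\omega(\mathbf Y)=\mathcal A$.

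Let $\mathcal U$ be a small neighborhood of a point on the orbit of $\mathbf X_*$ one step before a return to the interior of $\mathcal D$. On $\mathcal U$, the map $(e,z)\mapsto(e',z')$ at fixed $v$ is a local diffeomorphism, since it is close to $(e+\mu(s-v),\ \nu_iz_i+v)$. By Fubini's theorem, almost every point of $\mathcal U$ maps to a good point of $\mathcal D$. This proves the first claim.

*The dimensions.* The set $\mathcal A$ contains an open subset of a hyperplane, so $\dim_H\mathcal A\ge2\zeta-1$. Theorem 1 gives the matching upper bound for both dimensions.

Each return takes at most 1100 steps. It at least doubles both the lower bound on $\|DR^r\partial_e\|$ and the $(2\zeta-1)$-dimensional volume in $\Omega$. Derivatives over part of a return are bounded, and a fixed change of coordinates alters singular values by bounded factors. Therefore

$$
\liminf_{k\to\infty}\lambda_1\ge\frac{\ln2}{1100},\qquad \liminf_{k\to\infty}\,(\lambda_1+\dots+\lambda_{2\zeta-1})\ge\frac{\ln2}{1100}.
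$$

Since $\lambda_{2\zeta}=-\infty$, Equation (6) gives $d_l=2\zeta-1$. The same value is obtained from the limiting spectrum whenever that exists.

*The three kinds of ring.* For (a) and (b), take $\bar x_i=1-\sqrt{\alpha_i/m_i}$ for $i\ge1$. As $\varepsilon,g\to0$, these $\sigma_i$ tend to $-0.858\ldots$ and $-1.122\ldots$, respectively, while $\sigma_0\to-0.838\ldots$.

For (c), take $\bar x_1=-6/7-4/g$ and all other $\bar x_i=-6/7$. Then $\bar C_0=\bar C_2=-2$, $\bar C_1=4$, and all other $\bar C_i$ vanish. For $i\ne0,2$, the isolated rest state $x=\sigma_i\le\bar x_i$ has $m\le m_i<1-\mu$, so it is stable.

Neurons 0 and 2 have $\sigma>1$ and $\alpha<3.5$. When isolated, each has the cycle

$$
-1\ \mapsto\ x_*\ \mapsto\ x_*+\frac\alpha2+\mu(\sigma+1)\ \mapsto\ -1,\qquad x_*=\frac{3\sigma+1-\alpha/2-\mu(\sigma+1)}2 .
$$

The inequality $x_*>\sigma$ holds and makes the reset condition strict. The multipliers of the cycle are $0$ and $1-2\mu$, so it is stable. ∎

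## 4. Conclusions

The largest dimension of a Rulkov ring attractor on which spikes recur with bounded gaps is exactly $2\zeta-1$. The reset always removes one dimension, and on an open set of parameters no other dimension is lost. For 30 neurons, this replaces the numerical value of about 45 in Ref. [4] by a proved and optimal value of 59. On this parameter set, the equality between the Lyapunov and box-counting dimensions that was tested there holds exactly.

The theorem concerns heterogeneous rings with small, non-explicit coupling, and it does not compute the dimensions of the particular attractors simulated in Ref. [4]. In cases (a) and (b), neuron 0 has $\alpha_0=169/49$, below the interval $(4.25,4.75)$ used there. That neuron is chaotic when isolated, as are some neurons in the heterogeneous simulations of Ref. [4]. Case (c) gives every isolated neuron a stable regular state, at the cost of one large $\alpha_i$, and we do not claim that these states attract globally. Our dimensions refer to the attractor as a set, and we prove the positivity of only one Lyapunov exponent.

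Natural next steps are to find the information dimension of these attractors, to prove an analog of Proposition 1 at $\alpha=4.5$, and to determine the maximal dimension for a homogeneous ring.

## Appendix A. The Return Map of the Spiking Neuron

This appendix proves Proposition 1. Put $\varphi(v)=v/(1-v)$ and $S_k=s-v_k$, and let $\ell$ be the first index with $v_\ell>b$. For $k<\ell$, define

$$
\Delta_k=v_{k+1}-v_k=v_k\varphi(v_k)+e_k,\qquad w_k=\frac{\Delta_k}\mu-\frac12,\qquad M_k=\frac1{(1-v_k)(1-v_{k+1})}.
$$

**Step 1: the voltage increases.** For $k\le\ell-2$,

$$
\Delta_{k+1}=M_k\Delta_k+\mu S_k. \tag{A1}
$$

If $\Delta_k\ge0$, then $\ln M_k\ge v_k+v_{k+1}\ge2v_k$. Hence $M_k\ge1+2v_k$, and

$$
w_{k+1}=M_kw_k+s+\tfrac12(M_k-1-2v_k)\ge M_kw_k+s. \tag{A2}
$$

Since $\Delta_0=1/182+e_0>\mu/2$, all $w_k$ are positive and $\ell\le1077$.

If $v_\ell\ge6/7+e_\ell$, then $N=\ell+1$. Otherwise $v_{\ell+1}=6/7+e_\ell>6/7+e_{\ell+1}$, and $N=\ell+2$. In both cases,

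$$
v_{N-2}\ge0.461,\qquad v_{N-1}\ge6/7+e_{N-1}. \tag{A3}
$$

In the first case, the bound on $v_{N-2}$ follows from $\varphi(v_{\ell-1})\ge6/7+e_\ell-e_{\ell-1}\ge6/7-\mu/2$.

**Step 2: an upper bound on $e_k$.** Put $L_k=e_k-0.035v_k$. For $k<\ell$, we have $v_k\varphi(v_k)\ge13v_k^2/14$, so

$$
L_{k+1}\le0.965L_k+10^{-5}-0.002225v_k-0.0325v_k^2\le0.965L_k+4.81\times10^{-5}.
$$

As $L_0<0.0011$, it follows that $L_k\le0.00138$.

Let $k_0$ be the first index with $v_{k_0}\ge0$. For $k<k_0$, we obtain $\Delta_k\le v_k^2+0.035v_k+0.00138$. This is at most $0.0047$, and at most $0.0014$ when $v_k\ge-0.035$. In particular, $v_{k_0}\le0.0014$.

Also $e_{k_0}\le0.00139$. Afterwards, $e$ increases only while $v<s$, by a total of at most $\mu\sum_{i=0}^{19}(s-i\mu/2)=0.000105$. Hence

$$
e_k\le0.0015\quad(0\le k\le N),\qquad \Delta_k\le0.00161\quad\text{when }0\le v_k\le s. \tag{A4}
$$

**Step 3: the rise of the spike.** Let $u(t)=1/t-t/1600$ and $t_i=i+13/6$. We claim that

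$$
v_{N-2-i}\ge u(t_i),\qquad 0\le i\le29. \tag{A5}
$$

The case $i=0$ follows from (A3). By (A4), the backward induction step needs only $\varphi(u(t+1))+0.0015\le u(t)$. Expanding gives the equivalent inequality

$$
0.6t^2+3t+1\ge t(t+1)^2(t+2.4)/1600 .
$$

It is enough that $0.6t+3\ge(t+1)^2(t+2.4)/1600$. This holds at $t=2$ and at $t=30.2$, and hence between them by convexity. All the indices in (A5) exist, because $u(t_i)>0.012>v_0$. We also obtain $k_0\le N-32\le\ell-30$.

**Step 4: the range of $P$.** Backward induction with the bounds of Step 2 gives $v_{k_0-i}\ge-0.0014i$ for $0\le i\le20$. In particular, $k_0>20$. By (A2),

$$
w_{k_0}\ge s\sum_{i=0}^{20}\prod_{l=1}^i(1-0.0028l)\ge s\sum_{i=0}^{20}\big(1-0.0014\,i(i+1)\big)>0.166 .
$$

Hence $e_{k_0}\ge0.000664$.

Put $\Phi_k=e_k/\mu+\frac12\ln w_k-\frac12v_k$. Inequality (A2) and $\ln M_k\ge v_k+v_{k+1}$ give $\Phi_{k+1}\ge\Phi_k+s$. Since $\Phi_{k_0}>-0.235$ and $\ell-1-k_0\ge29$, we have $\Phi_{\ell-1}>0.055$.

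Moreover, $w_{\ell-1}<398$, so $\frac12\ln w_{\ell-1}<2.994$. There are at most two voltages above $b$, and each is less than $0.859$. Therefore

$$
e_N/\mu\ge0.055-2.994-\tfrac12b-2(0.859)>-4.89 .
$$

Since $e_k$ first increases and then decreases, $e_k\ge-0.00495$ throughout.

For the upper bound, convexity of $1/t$ gives

$$
\sum_{i=0}^{29}\frac1{t_i}\ge\ln\frac{187}{13}+\frac3{13}+\frac3{187}>2.91 .
$$

Also $\sum_{i=0}^{29}t_i=500$. By (A3)–(A5),

$$
e_N/\mu\le1.5-(2.91-0.3125-0.3)-0.842<-1.63 .
$$

This proves part 1.

**Step 5: derivatives below $v=s$.** Put $p_k=\partial v_k/\partial e_0$ and $E_k=\partial e_k/\partial e_0$. Then $p_0=0$, $E_0=1$, and

$$
p_{k+1}=(1-v_k)^{-2}p_k+E_k\quad(k<\ell),\qquad E_{k+1}=E_k-\mu p_k .
$$

Let $j$ be the last index with $v_j\le s$. For $k\le j$,

$$
p_k\ge0,\qquad E_k\ge S_k/S_0,\qquad \mu S_kp_k\le E_k\Delta_k. \tag{A6}
$$

These hold at $k=0$. If they hold at $k<j$, then

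$$
E_{k+1}\ge E_k\frac{S_{k+1}}{S_k},\qquad 0\le p_{k+1}\le M_kp_k+E_k\le\frac{E_k\Delta_{k+1}}{\mu S_k},
$$

which gives them at $k+1$.

Put $D_k=(1-v_k)\Delta_k$ and $c=1/[\mu(1-v_0)S_0]$, so that $\mu c>10.68$. By (A1),

$$
D_{k+1}=(1-v_k)^{-2}D_k+\mu(1-v_{k+1})S_k .
$$

Together with (A6), this gives $p_{k+1}-cD_{k+1}\ge(1-v_k)^{-2}(p_k-cD_k)$ for $k<j$. Iterating,

$$
p_j\ge cD_j\Big[1-\prod_{k<j}\Big(1-\frac{\mu S_k}{\Delta_{k+1}}\Big)\Big].
$$

To bound the product, note that $\sum_{k<j}\mu S_k=e_j-e_0\ge0.00226$. Using $S_i\Delta_i=\frac12(S_i^2-S_{i+1}^2+\Delta_i^2)$, we also have

$$
\sum_{k<j}S_k\Delta_{k+1}=\sum_{i=1}^j(S_i+\Delta_{i-1})\Delta_i\le\tfrac12S_0^2+\tfrac32(0.0047)(0.089)<0.00441 .
$$

The Cauchy–Schwarz inequality now gives

$$
\sum_{k<j}\frac{\mu S_k}{\Delta_{k+1}}\ge\frac{0.00226^2}{0.00441\,\mu}>1.15 .
$$

Consequently,

$$
p_j\ge0.68\,cD_j. \tag{A7}
$$

**Step 6: derivatives above $v=s$.** By (A1) and (A4), $\Delta_{j-1}\le\Delta_j$ and $v_{j-1}>0.0067$. Define

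$$
\delta=\frac{\mu S_{j-1}}{2v_{j-1}}\le0.15\Delta_j,\qquad \beta_k=\Delta_{k-1}+\delta,\qquad \gamma_k=\mu S_{k-1}-2\delta v_{k-1}.
$$

Then $\gamma_j=0$ and $\gamma_k\le0$ for $j\le k\le\ell$. From (A1), $M_{k-1}\ge1+2v_{k-1}$, and $\Delta_{k-1}\ge\mu/2$, we get

$$
M_{k-1}\beta_k+\gamma_k\ge\beta_{k+1},\qquad \gamma_k-\mu\beta_k\ge\gamma_{k+1}.
$$

The inequality $E_k\ge p_k\gamma_k/\beta_k$ holds at $k=j$. Suppose that it holds at some $k<\ell$, and put $q=(1-v_{k-1})/(1-v_k)\ge1$. Then

$$
p_{k+1}\ge p_k\Big(qM_{k-1}+\frac{\gamma_k}{\beta_k}\Big)\ge q\,p_k\frac{\beta_{k+1}}{\beta_k},\qquad E_{k+1}\ge\frac{p_k}{\beta_k}\gamma_{k+1}\ge\frac{p_{k+1}}{\beta_{k+1}}\gamma_{k+1}.
$$

So the inequality persists, and $p_k(1-v_{k-1})/\beta_k$ is nondecreasing. With (A7) and $\beta_j\le1.15\Delta_j$, this yields

$$
\mu p_k\ge\frac{10.68\times0.68\times0.99^2}{1.15}\,\frac{\Delta_{k-1}}{1-v_{k-1}}\ge6.18\,\frac{\Delta_{k-1}}{1-v_{k-1}},\qquad j\le k\le\ell. \tag{A8}
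$$

Next, $\varphi(v_{\ell-1})\ge b-0.0015>0.46$. Hence $v_{\ell-1}>0.315$ and $\Delta_{\ell-1}>0.1399$, and

$$
\sum_{k=j}^\ell\frac{\Delta_{k-1}}{1-v_{k-1}}\ge b-s+\Delta_{\ell-1}\varphi(v_{\ell-1})>0.515 .
$$

Since $E_j\le1$, we conclude that $E_{\ell+1}<1-6.18\times0.515<-2.18$. If $N=\ell+2$, then $p_{\ell+1}=E_\ell\ge E_{\ell+1}$, so $E_N\le(1-\mu)E_{\ell+1}$. In both cases $P'<-2.17$.

**Step 7: the cuts.** A cut satisfies either $v_{\ell-1}=b$ or $v_\ell=6/7+e_\ell$.

In the first case, both adjacent formulas give $v_\ell=6/7+e_{\ell-1}>6/7+e_\ell$, which is a strict reset condition. Thus the two cases exclude each other. In the second case, the neuron either resets at once or does so strictly one step later.

The derivatives of the two switching functions are $p_{\ell-1}$ and $p_\ell-E_\ell$. Both are positive, by (A8) and $E_\ell\le1$. The cuts therefore form a closed set of isolated points in $I$, which is finite. This proves parts 2 and 3. ∎

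## Appendix B. A Covering Property

Here we choose $\varepsilon$ and construct the sets $\mathcal D$ for the map $G_0$.

**Step 1: pairs of inverse branches.** Choose $\delta_0<|I|$ smaller than half the least distance between cuts. Take any subinterval of $I$ and repeatedly divide it at the cuts and apply $P$. Stop a piece as soon as its image has length at least $\delta_0$.

After $r$ returns, at most $2^r$ pieces remain, and each has initial length at most $2.1^{-r}|I|$. Hence the stopped pieces have full measure.

Divide $I$ into equal closed cells of length at most $\delta_0/5$. Each cell contains an open stopped piece whose image contains two disjoint cells. Draw an arrow from the original cell to each of these two. Call a cell a *base* if it lies in a strongly connected component of this finite graph that no arrow leaves. Every cell has a path to a base.

For a base $J$, follow each of its two arrows and then a path back to $J$. This gives two inverse branches of iterates of $P$ that map $J$ into its interior, have disjoint images, and avoid the cuts at all intermediate returns.

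Compose these branches in the two possible orders, and then take suitable powers. We obtain inverse branches $\psi_0,\psi_1:J\to\operatorname{int}J$ with disjoint images and $|\psi_a'|\le1/2$. Both correspond to the same number $n$ of time steps, and we can take the same $n$ for every base.

**Step 2: the effect of one excursion.** Along the orbit from $\psi_a(e)$ to $e$, a resonator with multiplier $\nu$ changes by

$$
z\mapsto\nu^nz+c_a(e;\nu),\qquad c_a(e;\nu)=\sum_{k=0}^{n-1}\nu^{n-1-k}v_k .
$$

We call this passage *loop $a$*. Let $e_*$ be the fixed point of $\psi_0$, and define

$$
\tilde h(e;\nu)=\sum_{r\ge0}\nu^{rn}\big[c_0(\psi_0^re;\nu)-c_0(e_*;\nu)\big],\qquad h(e;\nu)=\frac{c_0(e_*;\nu)}{1-\nu^n}+\tilde h(e;\nu).
$$

The function $\tilde h$ is holomorphic for $|\nu|^n<2$. It is Lipschitz in $e$, uniformly for $|\nu|\le1$.

In the coordinate $u=z-h(e;\nu)$, loop 0 acts as $u\mapsto\nu^nu$. Loop 1 acts as $u\mapsto\nu^nu+Q(e;\nu)$, where $e$ is its endpoint and

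$$
Q(e;\nu)=c_1(e;\nu)-c_0(e_*;\nu)+\nu^n\tilde h(\psi_1e;\nu)-\tilde h(e;\nu).
$$

The holomorphic function $Q(e_*;\cdot)$ is not identically zero. Its Taylor coefficients of degree less than $n$ are the differences between the voltages along the two loops ending at $e_*$. If these all vanished, the equation $e'=e+\mu(s-v)$ would give $\psi_0(e_*)=\psi_1(e_*)$, which is impossible.

Any zero of $Q(e_*;\cdot)$ at $\exp(\mathrm i\theta)$ therefore has finite order. By Equation (3), there are $c_*>0$ and $r_*\ge0$ such that, for every base and all small $\varepsilon$,

$$
|Q(e_*;\nu_i)|\ge c_*\varepsilon^{r_*}. \tag{B1}
$$

**Step 3: blocks of loops.** By Dirichlet's approximation theorem, there are arbitrarily large integers $M$ with $|\exp(\mathrm inM\theta)-1|\le2\pi/M$. Put

$$
L=\lfloor\sqrt M\rfloor,\qquad \varepsilon=\frac1{nML}.
$$

As $M\to\infty$ through these integers, Equation (3) gives

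$$
\nu_i^{nM}\to1,\qquad \nu_i^{nML}\to t_i:=\exp\big(-\rho_i(1-\mathrm i\tau)\big).
$$

The $t_i$ are nonreal and have distinct moduli less than 1.

A *slot* consists of $M$ loops. An unmarked slot uses only loop 0. A marked slot uses loop 1 followed by $M-1$ copies of loop 0. In a marked slot, loop 1 ends within $2^{1-M}|J|$ of $e_*$.

Let block $j$ consist of $L$ slots, of which the last $j$ are marked. It acts as

$$
u_i\mapsto\nu_i^{nML}u_i+\sum_{l=1}^j\nu_i^{nMl-n}\big[Q(e_*;\nu_i)+O(2^{-M})\big].
$$

Put $\tilde u_i=\nu_i^nu_i/Q(e_*;\nu_i)$. By (B1), the exponentially small errors remain negligible after this division. For each fixed $j$, the action of block $j$ thus converges to

$$
\tilde u\mapsto T\tilde u+j\mathbf 1,\qquad T=\operatorname{diag}(t_i),\quad \mathbf 1=(1,\dots,1). \tag{B2}
$$

The convergence is uniform for $e\in J$ and bounded $\tilde u$.

**Step 4: covering a ball.** Let $d=2\zeta-2$. The vectors $\mathbf 1,T\mathbf 1,\dots,T^{d-1}\mathbf 1$ form a real basis of $\mathbb C^{\zeta-1}$. Indeed, a real polynomial that vanishes at every $t_i$ has $d$ distinct roots.

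Choose $r_0$ so that every point lies within $r_0$ of the lattice generated by this basis, and put $r_1=2r_0\|T^{-d}\|$. Choose an integer $K$ that bounds the absolute values of the coordinates of all lattice points of norm at most $r_0+r_1$. Let $B$ be the closed ball of radius $r_1$ about $\tilde u_*=K(1-T)^{-1}\mathbf 1$.

A composition of $d$ maps (B2), with digits $j=K+k_l\in\{0,\dots,2K\}$, acts as

$$
\tilde u-\tilde u_*\mapsto T^d(\tilde u-\tilde u_*)+\sum_{l=0}^{d-1}k_lT^l\mathbf 1 .
$$

Given a target in $B$, choose the lattice point on the right within $r_0$ of its displacement from $\tilde u_*$. The preimage then lies within $r_1/2$ of $\tilde u_*$. For large $M$, the preimage under the actual blocks lies within $3r_1/4$ of $\tilde u_*$.

Fix such an $M$, large enough also that $2.17(1-2\varepsilon)^{1100\zeta}>2.1$. For each base $J$, define

$$
\mathcal D_J=\{(e,z):e\in J,\ \tilde u(e,z)\in B\}.
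$$

Call a sequence of $d$ blocks with digits in $\{0,\dots,2K\}$ a *word*. We have proved the following covering property:

> **(C)** Every point of $\mathcal D_J$ has a preimage in the interior of $\mathcal D_J$ along one of finitely many words.

## Appendix C. Almost Every Orbit

This appendix completes the proof of Proposition 3. Choose $\varrho\ge2/(1-\max_i|\nu_i|)$ so large that every $\mathcal D_J$ lies in the interior of $\Omega$.

**Step 1: persistence.** The return map of $G_0$ is

$$
R_0(e,z)=\big(P(e),\ \operatorname{diag}(\nu_i^{N(e)})z+c(e)\big),
$$

where $c$ is analytic on each piece. Since $|v|\le1$, it maps $\Omega$ into a compact subset of its interior. Also

$$
|\det DR_0|=|P'|\prod_i|\nu_i|^{2N}>2.1 .
$$

By Proposition 1 and the implicit function theorem, the cuts of a nearby map $G$ are graphs of $e$ over $z$ that are $C^2$-close to the original cuts. On each piece, $R$ is $C^2$-close to the corresponding formula for $R_0$. This gives part 1 of Proposition 3 and the determinant bound.

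The inverse branches along words are local diffeomorphisms that stay away from the cuts. By compactness, property (C) persists for $G$.

**Step 2: horizontal curves.** A *horizontal curve* is a graph $z=\Gamma(e)$ in $\Omega$ with $|\Gamma'|\le K_1$ and $|\Gamma''|\le K_2$. We measure its length in $e$. Under one branch of $R_0$, the image graph $\tilde\Gamma$ satisfies

$$
|\tilde\Gamma'|\le\frac{|\Gamma'|+|c'|}{|P'|},\qquad |\tilde\Gamma''|\le\frac{|\Gamma''|+|c''|+|\tilde\Gamma'||P''|}{|P'|^2}.
$$

Choose first $K_1$ and then $K_2$ large enough that these bounds are strictly preserved.

For $G$ close to $G_0$, each branch then maps horizontal curves to horizontal curves. It expands $e$ by at least $2.1$ and has a bounded second derivative along the curve. This completes part 2. It also gives a uniform distortion bound for all iterates along horizontal curves, by summing a geometric series.

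A horizontal curve shorter than $\delta_0$ meets the cuts at most once, so the counting argument of Appendix B applies. Up to a null set, every horizontal curve is a disjoint union of arcs, each mapped smoothly by some iterate onto a *long* curve, meaning one of length at least $\delta_0$.

Every long curve passes over a whole cell. Following a fixed path from that cell, it contains an arc that is mapped in bounded time onto a horizontal curve over a base.

**Step 3: reaching a target.** Push two horizontal curves over $J$ forward along the same word. The images are again horizontal curves over $J$. For $G_0$, their maximal vertical distance contracts by a fixed factor less than 1.

This contraction persists for $G$. Two image points with the same $e$ come from points whose $e$-coordinates differ by an arbitrarily small multiple of the original distance, because the new $e$ depends only weakly on $z$.

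Let $W$ be an open subset of $\Omega$ containing an interior point $\mathbf q$ of $\mathcal D_J$. By (C), $\mathbf q$ has a backward orbit $\mathbf q_{-1},\mathbf q_{-2},\dots$ in $\mathcal D_J$ along words. Compare any horizontal curve over $J$ with the curve of constant $z$ through $\mathbf q_{-k}$.

After the corresponding $k$ words, the second curve passes through $\mathbf q$, and the first is exponentially close to it. For one sufficiently large $k$, depending only on $W$, the first curve therefore crosses $W$ in an arc whose length is bounded below. Derivatives over these $k$ words are bounded. Hence a fixed positive fraction of every horizontal curve over $J$ eventually enters $W$.

**Step 4: full measure.** Choose such an open set $W_J$ for every base $J$. By Steps 2 and 3, a fixed positive fraction of every long curve enters $\bigcup_JW_J$. The decomposition in Step 2 and bounded distortion give the same conclusion, with a smaller fixed fraction, for every horizontal curve, however short.

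On a line of constant $z$, the set of points that never enter $\bigcup_JW_J$ therefore has no Lebesgue density point, so it is null. By Fubini's theorem, it is null in $\Omega$.

Now let each $W_J$ range over a countable basis of open subsets of the interior of $\mathcal D_J$. An orbit that is dense in none of the $\mathcal D_J$ misses every $W_J$ for one of these countably many choices. Thus almost every orbit is dense in some $\mathcal D_J$.

Finally, $R$ is a local diffeomorphism on each piece, so almost every orbit avoids the cuts. This proves part 3. ∎
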